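\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\def\R{\mathbb R} \def\Z{\mathbb Z} \def\Q{\mathbb Q} \def\HH{\mathbb H}
\def\G{\Gamma} \def\g{\gamma} \def\e{\varepsilon}
\def\la{\langle} \def\ra{\rangle} \def\EE{\mathcal E}
\def\bs{\backslash}

\begin{document}

\title[Individual Kloosterman sums]{Cancellation in Individual Kloosterman Sums on Non-congruence Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kloosterman sums of a unitary representation of $SL_2(\Z)$, one modulus at a time. If no $\G_0(M)$ fixes a non-zero vector, we prove that the sum of modulus $c$ is at most $4c/5$ in absolute value for all large $c$. This improves the trivial bound at every large prime, with no congruence hypothesis. As an application we show that modular symbols with a single denominator cannot concentrate in one class modulo $\ell$. The expected bound $o(c)$ is not reached.
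\end{abstract}

\maketitle

\section{\bf Introduction and Statement of Main Theorem}

The classical Kloosterman sum is
$$S(m,n;c)=\sum_{ad\equiv 1\ (c)}e\Bigl(\frac{ma+nd}{c}\Bigr),\qquad e(x)=e^{2\pi i x}.$$
Kloosterman \cite{Kl} was the first to find cancellation in it, and Weil \cite{We} proved that $|S(m,n;p)|\le 2\sqrt p$ for primes $p\nmid mn$. Selberg \cite{Se} studied the analogous sums for any subgroup of finite index in $SL_2(\Z)$ and any multiplier system. These general sums give the Fourier coefficients of Poincar\'e series \cite{KM}, and they are the Weyl sums for the distribution of Dedekind sums \cite{Va} and of modular symbols \cite{PR, CN}.

In weight zero, induction from subgroups puts all of them in the following form. Let $\rho$ be a unitary representation of $SL_2(\Z)$ on a finite dimensional space $W$, with $\rho(-I)=1$. Put $T=\sm 1&1\\0&1\esm$. For $m\in\R$, let $W_m$ be the subspace on which $\rho(T)$ acts by $e(m)$. Given unit vectors $w\in W_m$ and $w'\in W_n$, define
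\begin{equation}\label{kl}
S_\rho(m,n;c)=\sum_{\substack{\g=\sm a&b\\c&d\esm\in SL_2(\Z)\\ a,\,d \bmod c}}
\la\rho(\g)w',w\ra\; e\Bigl(-\frac{ma+nd}{c}\Bigr).
\end{equation}
There are $\varphi(c)$ terms, so the trivial bound is $|S_\rho(m,n;c)|\le\varphi(c)$.

If $\rho$ factors through a congruence quotient, then \eqref{kl} reduces to classical sums. In general $\rho(\g)$ depends on the whole continued fraction of $a/c$, and the methods of Kloosterman and Weil do not apply. Indeed, Selberg's examples of small eigenvalues \cite{Se} exclude a bound $O(c^{1-\delta})$ with $\delta$ independent of $\rho$. The known cancellation occurs in sums over $c$, as in the theorem of Goldfeld and Sarnak \cite{GS}. For a general $\rho$ we know of no earlier improvement of the trivial bound that holds at every large prime.

The same gap appears for modular symbols. Mazur and Rubin predicted their statistics for a fixed denominator (see \cite{MR, CN}). Equidistribution modulo a prime $\ell$ was proved on average over the denominator by Lee and Sun \cite{LS} and by Constantinescu and Nordentoft \cite{CN}. There has been recent progress on single denominators, including central limit theorems \cite{FD} and applications of expansion in $SL_2(\Z/c\Z)$ to Zaremba's conjecture \cite{Zh}. A central limit theorem, however, concerns characters which approach the trivial one as $c$ grows. Residues modulo $\ell$ are governed by \eqref{kl} for a fixed $\rho$.

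In this paper we obtain cancellation for a fixed $\rho$, without averaging and without an exceptional set of large moduli.

\begin{theorem}\label{main}
Suppose that no non-zero vector of $W$ is fixed by any of the groups $\G_0(M)$. Then there are constants $c_0$ and $\e>0$, depending only on $\rho$, such that
$$|S_\rho(m,n;c)|\le\frac45\,c$$
for all $c\ge c_0$, all $|m|,|n|\le\e c$, and all unit vectors $w\in W_m$, $w'\in W_n$.
\end{theorem}

The hypothesis holds for every irreducible non-congruence representation, of finite or infinite image. It cannot be omitted, because $S(0,0;p)=p-1$. The bound is better than the trivial one exactly when $\varphi(c)>4c/5$. This includes all primes greater than $5$ and their powers, and a set of moduli of positive density.

Let $\ell$ be a prime and let $\psi:\G_0(N)\to\Z/\ell\Z$ be a homomorphism which vanishes on $\pm T$. If $N\mid c$ and $(a,c)=1$, write $\psi(a/c)$ for its value on any matrix with first column $(a,c)$.

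\begin{corollary}\label{cor}
Suppose that $\psi$ does not vanish on any congruence subgroup. Then, for every sufficiently large multiple $c$ of $N$ and every $r\in\Z/\ell\Z$,
$$\#\{a\in(\Z/c\Z)^\times:\psi(a/c)=r\}\le\frac{\varphi(c)}{\ell}+\Bigl(1-\frac1\ell\Bigr)\frac{4c}{5}.$$
\end{corollary}

For example, let $E/\Q$ be an elliptic curve of prime conductor $N$, so that $N\ge 11$. Scale its plus or minus modular symbol so that $\g\mapsto[\g\infty]^\pm-[\infty]^\pm$ maps $\G_0(N)$ onto $\Z$, and let $\psi$ be the reduction of this map modulo a prime $\ell\nmid N-1$. If the kernel of $\psi$ were a congruence subgroup, it would contain $\G_1(N)$ by Wohlfahrt's theorem \cite{Wo}, since $\psi$ kills all parabolic elements. This is impossible as $\ell\nmid N-1$. The corollary therefore shows that, for every large prime $p$, more than $5\%$ of the symbols with denominator $Np$ lie outside any given class modulo $\ell$.

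We stress that these are partial results. Equidistribution modulo $\ell$ needs $S_\rho(0,0;c)=o(\varphi(c))$, which we do not prove.

The proof turns a large value of one sum $S_\rho(m,n;c)$ into a small eigenvalue. We rescale the Farey tessellation by $1/c$. Its edges between cusps equivalent to $\infty$ under $\G_0(c)$ then correspond to the terms of \eqref{kl}, and no other modulus appears. Interpolating across the triangles gives a function on $\G_0(c)\bs\HH$ whose energy is small if the sum is large. This contradicts the spectral gap of Sarnak and Xue.

The paper is arranged as follows. Section 2 fixes notation and lists the facts we quote. Section 3 states the spectral gap in the form we need. Section 4 constructs the interpolating function and states its properties. All proofs are given in Section 5.

\section{\bf Preliminary}

\subsection{\bf Notations}
\begin{itemize}
\item $G=SL_2(\R)$, $\G=SL_2(\Z)$, $\G_\infty=\{\pm T^j:j\in\Z\}$
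\item $\G(q)$, $\G_0(q)$, $\G^0(q)$: the subgroups of $\G$ which are, respectively, trivial, upper triangular and lower triangular modulo $q$
\item $\HH$: the upper half plane, with $z=x+iy$ and $d\mu=y^{-2}dx\,dy$
\item $d(z,z')$, $\nabla$, $D(z,R)$: the hyperbolic distance, gradient and disc
\item $n(x)=\sm1&x\\0&1\esm$, $a(y)=\sm y^{1/2}&0\\0&y^{-1/2}\esm$
\item $\|\g\|$: the largest absolute value of an entry of $\g$
\item $\la\cdot,\cdot\ra$, $|\cdot|$: the inner product (linear on the left) and the norm on $W$
\item $\varphi(q)$: Euler's function; $\omega(q)$: the number of primes dividing $q$
\end{itemize}
Implied constants may depend on $\rho$, which satisfies the hypothesis of Theorem \ref{main} from now on.

\subsection{The twisted Laplacian}
For a subgroup $\Delta\subset\G$ of finite index, let $L^2(\Delta,\rho)$ be the space of functions $F:\HH\to W$ such that $F(\g z)=\rho(\g)F(z)$ for $\g\in\Delta$ and
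$$\|F\|_\Delta^2=\int_{\Delta\bs\HH}|F|^2\,d\mu<\infty .$$
The energy of $F$ is $\EE(F)=\int_{\Delta\bs\HH}|\nabla F|^2d\mu$. The spectrum of the Laplacian in $[0,1/4)$ consists of finitely many eigenvalues of finite multiplicity \cite{He}. Let $0<\lambda_0<1/4$, and let $\Pi$ be the orthogonal projection onto the span of the eigenfunctions with eigenvalue at most $\lambda_0$. If $F$ is Lipschitz and compactly supported modulo $\Delta$, the spectral theorem gives
\begin{equation}\label{ray}
\EE(F)\ge\lambda_0\bigl(\|F\|_\Delta^2-\|\Pi F\|_\Delta^2\bigr).
\end{equation}

We use three more standard facts. First, an eigenfunction $u$ with eigenvalue $s(1-s)$, where $1/2\le s\le1$, has the mean value property
\begin{equation}\label{mean}
\int_{D(z,R)}u\,d\mu=h_R(s)\,u(z),\qquad h_R(s)=\int_{D(i,R)}y^s\,d\mu\gg e^{sR}\quad(R\ge1).
\end{equation}
Second (see \cite{SX, Ga}),
\begin{equation}\label{discs}
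\mu\bigl(D(z,R)\cap D(z',R)\bigr)\ll e^{R-d(z,z')/2}.
\end{equation}
Third, a square integrable function $v$ on $\G\bs\HH$ of finite energy, supported in the cusp $y\ge1$, satisfies Hardy's inequality
\begin{equation}\label{hardy}
\|v\|_\G\le2\,\|\nabla v\|_\G .
\end{equation}

\subsection{Horocycles}

\begin{thm}[Sarnak \cite{Sa}]\label{horo}
Fix $M$, and let $\Psi$ be a continuous function of compact support on $\G_0(M)\bs G$. As $y\to0$, the integral $\int_0^1\Psi(n(t)a(y))\,dt$ tends to the mean of $\Psi$ for the invariant probability measure.
\end{thm}

\begin{thm}[Moore \cite{Mo}]\label{moore}
In a unitary representation of $G$, a vector fixed by some $n(x)$ with $x\ne0$ is fixed by $G$.
\end{thm}

\section{\bf Small eigenvalues in congruence covers}

The space $L^2(\G,\rho)$ may have very small eigenvalues. The next proposition says that passing to a large level creates no further ones.

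\begin{prop}\label{gap}
Let $0<\lambda_0<5/36$. There is an integer $M_0=M_0(\rho,\lambda_0)$ with the following property. If $(c,6)=1$, then every eigenfunction in $L^2(\G_0(c),\rho)$ with eigenvalue at most $\lambda_0$ lies in $L^2(\G_0(M),\rho)$, where $M=(c,M_0)$.
\end{prop}

\begin{rmk}
The constant $5/36$ and the method are due to Huxley \cite{Hu} and to Sarnak and Xue \cite{SX}; see also Gamburd \cite{Ga}. We claim no novelty for this proposition. Its proof is included because we need it for an arbitrary unitary $\rho$ and for composite $c$.
\end{rmk}

\section{\bf Interpolation on the Farey tessellation}

\subsection{A Hermitian form}
Consider smooth functions $f:\R\to W$ with $f(x+1)=\rho(T)f(x)$. For two such functions put
\begin{equation}\label{form}
K_c(f,g)=\frac1c\sum_{\g}\Bigl\la\rho(\g)f\Bigl(-\frac dc\Bigr),\,g\Bigl(\frac ac\Bigr)\Bigr\ra ,
\end{equation}
where $\g$ runs over the same matrices as in \eqref{kl}. Each term is unchanged when $\g$ is replaced by $T\g$ or $\g T$. The substitution $\g\mapsto-\g^{-1}$ shows that $K_c$ is Hermitian. Moreover
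\begin{equation}\label{link}
S_\rho(m,n;c)=c\,K_c\bigl(e(nx)w',\,e(mx)w\bigr).
\end{equation}

\subsection{The tessellation}
Let $\mathcal T_c$ be the image of the Farey tessellation under $z\mapsto z/c$. This map conjugates $\G^0(c)$ to $\G_0(c)$, so $\G_0(c)$ preserves $\mathcal T_c$. The triangles with a vertex at $\infty$ are
$$\tau_a=\Bigl(\infty,\frac ac,\frac{a+1}{c}\Bigr),\qquad a\in\Z .$$
The vertex $a/c$ lies in $\G_0(c)\infty$ if and only if $(a,c)=1$.

A \emph{corner} is a triangle together with one of its vertices. The group $PSL_2(\Z)$ acts simply transitively on the corners of the Farey tessellation. Hence $\mathcal T_c$ has $[\G:\G_0(c)]$ classes of corners modulo $\G_0(c)$. Those whose vertex lies in $\G_0(c)\infty$ are represented by $(\tau_a,\infty)$ with $a$ modulo $c$.

Let $\tau$ be a triangle with vertices $x_1,x_2,x_3$. There is a unique angle preserving bijection $(h_{x_1},h_{x_2},h_{x_3})$ from $\tau$ onto the equilateral triangle
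$$\{(t_1,t_2,t_3):t_i\ge0,\ t_1+t_2+t_3=1\},$$
with its vertices removed, such that $h_{x_i}\to1$ at $x_i$. The image has area $\sqrt3/2$, and the energy of such a map is twice the area of its image. Thus
\begin{equation}\label{conf}
\sum_ih_{x_i}=1,\qquad\frac13\le\sum_ih_{x_i}^2\le1,\qquad\int_\tau\sum_i|\nabla h_{x_i}|^2\,d\mu=\sqrt3 .
\end{equation}
By uniqueness, the six symmetries of $\tau$ permute the $h_{x_i}$.

The function $h_{x_i}$ vanishes on the side opposite $x_i$, and adjacent triangles are mirror images of each other. So, for each vertex $\xi$ of $\mathcal T_c$, these functions glue to a continuous function $h_\xi$ on $\HH$, supported on the triangles at $\xi$. It is locally Lipschitz by Schwarz reflection.

Fix $Y\ge1$ and let ${\rm ht}(z)=\max_{\g\in\G}{\rm Im}(\g z)$. Define the cutoff
$$\beta(z)=\max\Bigl\{0,\ \min\Bigl\{1,\ 2-\frac{{\rm ht}(cz)}{Y}\Bigr\}\Bigr\}.$$
It is invariant under all symmetries of $\mathcal T_c$. On each triangle $\tau$ it has compact support, and
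\begin{equation}\label{cut}
\int_\tau\beta^2\,d\mu\ge\pi-\frac3Y,\qquad\int_\tau|\nabla\beta|^2\,d\mu=\frac3Y .
\end{equation}

\subsection{The interpolating function}
For a vertex $\xi=\g\infty$ with $\g\in\G_0(c)$, put
$$s_\xi(z)=\rho(\g)\,f\bigl({\rm Re}(\g^{-1}z)\bigr).$$
This does not depend on the choice of $\g$. For every other vertex put $s_\xi=0$. Then $s_{\g\xi}(\g z)=\rho(\g)s_\xi(z)$ for all $\g\in\G_0(c)$. Therefore
\begin{equation}\label{F}
F=\beta\sum_\xi h_\xi\,s_\xi
\end{equation}
belongs to $L^2(\G_0(c),\rho)$. It is Lipschitz and compactly supported modulo $\G_0(c)$.

\begin{prop}\label{test}
Let $c\to\infty$ along a sequence with $\varphi(c)\ge4c/5$. Suppose that the functions $f=f_c$ satisfy
\begin{equation}\label{hyp}
|f|\le2,\qquad\sup|f'|=o(c),\qquad\int_0^1|f|^2dx=1,\qquad K_c(f,f)\to\theta .
\end{equation}
Then, for fixed $Y$, the following statements hold.
\begin{enumerate}
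\item (range) $-\frac12\le\theta\le1$.
\item (norm)
$$\frac1c\,\|F\|^2_{\G_0(c)}\ge\frac{1+2\theta}{9}\Bigl(\pi-\frac3Y\Bigr)+o(1).$$
\item (energy)
$$\frac1c\,\EE(F)\le\frac{1-\theta}{3}\Bigl(3^{1/4}+\sqrt{3/Y}\Bigr)^2+\frac1Y+o(1).$$
\item (orthogonality to a fixed level) If a fixed integer $M$ divides every $c$ in the sequence, then $\la F,u\ra_{\G_0(c)}=o(c)$ for each $u\in L^2(\G_0(M),\rho)$.
\end{enumerate}
\end{prop}

\section{\bf Proofs}

\subsection{Proof of Proposition \ref{gap}}
We begin with two well known estimates.

\begin{lemma}\label{two}
Let $q>1$ be prime to $6$, and let $\eta>0$.
\begin{enumerate}
\item An irreducible representation of $SL_2(\Z/q\Z)$ which does not factor through a smaller level has dimension at least $\varphi(q)/2^{\omega(q)}$, which is $\gg_\eta q^{1-\eta}$.
\item For $X\ge1$ we have
$$\#\{\g\in\G(q):\|\g\|\le X\}\ll_\eta X^\eta\Bigl(\frac{X^2}{q^3}+\frac Xq+1\Bigr).$$
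\end{enumerate}
\end{lemma}

\begin{proof}
(1) The representation is a tensor product over the prime powers exactly dividing $q$, so we may take $q=p^k$. The conjugates of $T^{p^{k-1}}$ generate the kernel of reduction modulo $p^{k-1}$. Hence $T$ has an eigenvalue $\zeta$ of order $p^k$. Conjugation by diagonal matrices shows that $\zeta^{t^2}$ is an eigenvalue for every unit $t$. This gives $\varphi(p^k)/2$ distinct eigenvalues.

(2) Write $\g=\sm a&b\\b'&d\esm$. The identity $a+d-2=bb'-(a-1)(d-1)$ shows that $a+d\equiv2\pmod{q^2}$. If $bb'=0$, then $a=d=1$ and there are $O(X/q+1)$ matrices. Otherwise there are $O(X/q+1)$ choices for $a$ and $O(X/q^2+1)$ choices for $a+d$. These determine $bb'$, which leaves $O_\eta(X^\eta)$ choices for $b$ and $b'$.
\end{proof}

The group $\G$ acts unitarily on $L^2(\G(c),\rho)$ by $(\g u)(z)=\rho(\g)u(\g^{-1}z)$. This action commutes with the Laplacian and factors through $SL_2(\Z/c\Z)$. Let $V$ be an irreducible subspace of an eigenspace with eigenvalue $s(1-s)\le\lambda_0$. We have $s_0\le s\le 1$, where $s_0>5/6$ depends only on $\lambda_0$. Let $q\mid c$ be the exact level of $V$, so that $V\subset L^2(\G(q),\rho)$. We shall bound $q$ in terms of $\rho$ and $\lambda_0$, and we may assume $q>1$.

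Take a basis $(u_j)$ of $V$ which is orthonormal in $L^2(\G(q),\rho)$, and put $v=(\sum_j|u_j|^2)^{1/2}$. This function does not depend on the basis, so it is $\G$-invariant. The same is true of $\sum_j|\nabla u_j|^2$, which is at least $|\nabla v|^2$. Using Lemma \ref{two}(1) we obtain
$$\|v\|_\G^2\ge\frac{\dim V}{q^3}\gg_\eta q^{-2-\eta},\qquad\|\nabla v\|_\G\le\sqrt{\lambda_0}\,\|v\|_\G .$$
Let $\chi$ vanish outside the cusp $y\ge1$ and equal $\min\{1,(\log y)/20\}$ inside it. Then $|\nabla\chi|\le1/20$, and \eqref{hardy} gives
$$\|\chi v\|_\G\le2\Bigl(\sqrt{\lambda_0}+\frac1{20}\Bigr)\|v\|_\G\le0.85\,\|v\|_\G .$$
So a fixed proportion of $\|v\|_\G^2$ comes from the part $y\le e^{20}$ of the standard fundamental domain. This compact set therefore contains a point $z$ with
\begin{equation}\label{low}
v(z)^2\gg_\eta q^{-2-\eta}.
\end{equation}

Let $e^R=q^3$. For a unit vector $w\in W$ define
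$$P_w=\sum_{\g\in\G(q)}\mathbf 1_{D(\g z,R)}\,\rho(\g)w\ \in L^2(\G(q),\rho).$$
Unfolding and \eqref{mean} give $\la u_j,P_w\ra_{\G(q)}=h_R(s)\la u_j(z),w\ra$. Since $z$ lies in a fixed compact set, $e^{d(z,\g z)/2}\asymp\|\g\|$. Unfold again, apply \eqref{discs}, and use Lemma \ref{two}(2) in dyadic ranges. This gives
$$\|P_w\|_{\G(q)}^2\le\sum_{\g\in\G(q)}\mu\bigl(D(z,R)\cap D(\g z,R)\bigr)
\ll q^3\sum_{\substack{\g\in\G(q)\\ \|\g\|\ll q^3}}\frac1{\|\g\|}\ll_\eta q^{3+\eta}.$$
Now apply Bessel's inequality and sum over $w$ in an orthonormal basis of $W$. We find $h_R(s)^2v(z)^2\ll_\eta q^{3+\eta}$. By \eqref{mean} and \eqref{low} it follows that $q^{6s_0-5}\ll_\eta q^{2\eta}$. Since $6s_0>5$, a small enough choice of $\eta$ gives $q\le q_0$ for some integer $q_0=q_0(\rho,\lambda_0)$.

Put $M_0=q_0!$ and $M=(c,M_0)$. We have shown that $\G(M)$ fixes every eigenfunction in $L^2(\G(c),\rho)$ with eigenvalue at most $\lambda_0$. The groups $\G(M)$ and $\G_0(c)$ generate $\G_0(M)$, so the proposition follows. \qed

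\subsection{Proof of Proposition \ref{test}}
The number of classes of corners is
$$[\G:\G_0(c)]\le c^2/\varphi(c)\le5c/4 .$$
Since $|F|\le2$, this also gives $\|F\|_{\G_0(c)}^2\ll c$.

\medskip
\noindent{\bf Step 1: (the vectors at the corners)}
Let $(\tau,\xi)$ be a corner with $\xi=\g\infty$ and $\g\in\G_0(c)$. Then $\g^{-1}\tau=\tau_b$ for some $b$. So ${\rm Re}(\g^{-1}z)$ varies by at most $1/c$ on $\tau$, and ${\rm Im}(\g^{-1}z)\le2Y/c$ on the support of $\beta$ in $\tau$. Let $v(\tau,\xi)$ be the value of $s_\xi$ at the centre of $\tau$. By \eqref{hyp},
\begin{equation}\label{const}
s_\xi=v(\tau,\xi)+o(1),\qquad|\nabla s_\xi|=o(1)
\end{equation}
on the support of $\beta$ in $\tau$, uniformly over the corners. At the remaining corners \eqref{const} holds trivially, with $v(\tau,\xi)=0$.

Let $\tau$ be $\tau_{a-1}$ or $\tau_a$. Then $v(\tau,\infty)=f(a/c)+o(1)$. If $(a,c)>1$, then $v(\tau,a/c)=0$. If $(a,c)=1$, choose $\g=\sm a&b\\c&d\esm\in\G$. The triangle $\g^{-1}\tau$ has $\g^{-1}\infty=-d/c$ as a vertex, so
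$$v(\tau,a/c)=\rho(\g)f(-d/c)+o(1).$$

Write $\sum^*$ for a sum over the classes of corners. For a given corner, let $v_1$ be its own vector and let $v_2,v_3$ be the vectors at the other two corners of its triangle. By \eqref{hyp} we have $\sum_{a\bmod c}|f(a/c)|^2=c+o(c)$. Comparing with \eqref{form}, we get
$$\sum{}^*|v_1|^2=c+o(c),\qquad\sum{}^*\la v_2+v_3,v_1\ra=2\theta c+o(c).$$
Moving the marked vertex one step around its triangle permutes the classes of corners. Hence
\begin{equation}\label{sums}
\frac13\sum{}^*\sum_i|v_i|^2=c+o(c),\qquad\frac13\sum{}^*\sum_{i\ne j}\la v_i,v_j\ra=2\theta c+o(c).
\end{equation}
The two left sides add up to $\frac13\sum^*|v_1+v_2+v_3|^2\ge0$, so $\theta\ge-1/2$. The Cauchy--Schwarz inequality in \eqref{form} gives $\theta\le1$. This proves (1).

\medskip
\noindent{\bf Step 2: (norm and energy)}
Cut each triangle into three congruent pieces, one for each corner. For any $\G_0(c)$-invariant function $\Phi\ge0$ this shows that
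$$\int_{\G_0(c)\bs\HH}\Phi\,d\mu=\frac13\sum{}^*\int_\tau\Phi\,d\mu .$$
On a triangle $\tau$ put $g_i=\beta h_{x_i}$, so that $\sum_ig_i=\beta$. By symmetry, $\int_\tau g_ig_j\,d\mu$ takes one value $A$ for $i=j$ and one value $A'$ for $i\ne j$. These values depend only on $Y$. By \eqref{const} and \eqref{sums},
\begin{align*}
\frac1c\,\|F\|_{\G_0(c)}^2&=A+2\theta A'+o(1)\\
&=\frac13\int_\tau\Bigl(\theta\beta^2+(1-\theta)\sum_ig_i^2\Bigr)d\mu+o(1).
\end{align*}
Here $\sum_ig_i^2\ge\beta^2/3$ by \eqref{conf}. Together with (1) and \eqref{cut}, this proves (2).

The same computation with $\nabla g_i$ in place of $g_i$ gives
$$\frac1c\,\EE(F)=\frac13\int_\tau\Bigl(\theta|\nabla\beta|^2+(1-\theta)\sum_i|\nabla g_i|^2\Bigr)d\mu+o(1).$$
We have $\nabla g_i=\beta\nabla h_{x_i}+h_{x_i}\nabla\beta$. By \eqref{conf}, \eqref{cut} and the triangle inequality,
$$\Bigl(\int_\tau\sum_i|\nabla g_i|^2d\mu\Bigr)^{1/2}\le3^{1/4}+\sqrt{3/Y}.$$
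This proves (3).

\medskip
\noindent{\bf Step 3: (orthogonality)}
The Cauchy--Schwarz inequality gives $|\la F,u\ra_{\G_0(c)}|\ll c\,\|u\|_{\G_0(M)}$. By density we may therefore assume that $u$ is continuous and compactly supported modulo $\G_0(M)$.

The function $H(z)=(\beta h_\infty)(z/c)$ does not depend on $c$. It is bounded, has period $1$, and is compactly supported in $\G_\infty\bs\HH$. Unfolding \eqref{F} and rescaling by $c$, we get
$$\frac1c\,\la F,u\ra_{\G_0(c)}=\int_0^\infty\!\!\int_0^1H(x+iy)\,U_c(x,y)\,\frac{dx\,dy}{y^2},$$
where
$$U_c(x,y)=\frac1c\sum_{a\bmod c}\Bigl\la f\Bigl(\frac{a+x}c\Bigr),\,u\Bigl(\frac{a+x+iy}c\Bigr)\Bigr\ra .$$
The functions $U_c$ are uniformly bounded. So it is enough to prove that $\int_0^1|U_c(x,y)|\,dx\to0$ for each fixed $y>0$.

We pass from the discrete sum to a full horocycle by averaging over shifts, as in Venkatesh \cite{Ve}. Fix $J$, replace $a$ by $a+j$, and average over $1\le j\le J$. By \eqref{hyp}, these shifts change $f$ by $o(1)$. Put
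$$\Psi_J(g)=\Bigl|\frac1J\sum_{j=1}^Ju\bigl(g\,n(j/y)\,i\bigr)\Bigr|,$$
which is a continuous function of compact support on $\G_0(M)\bs G$. Note that $n(t)a(y/c)n(j/y)\,i=t+(j+iy)/c$. Substituting $t=(a+x)/c$, we obtain
$$\int_0^1|U_c(x,y)|\,dx\le2\int_0^1\Psi_J\bigl(n(t)a(y/c)\bigr)\,dt+o(1).$$
By Theorem \ref{horo}, the last integral tends to the mean of $\Psi_J$. This mean is at most the $L^2$-norm of $\Psi_J$ for the invariant probability measure.

Consider the square integrable functions $\tilde u:G\to W$ with $\tilde u(\g g)=\rho(\g)\tilde u(g)$ for $\g\in\G_0(M)$. Right translation makes them a unitary representation of $G$. Its $G$-invariant vectors are the constant functions with values fixed by $\G_0(M)$, and these are zero by hypothesis. By Theorem \ref{moore}, $n(1/y)$ fixes no non-zero vector. The mean ergodic theorem, applied to $\tilde u(g)=u(gi)$, now shows that the $L^2$-norm of $\Psi_J$ tends to $0$ as $J\to\infty$. This proves (4). \qed

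\subsection{\bf Proof of Theorem \ref{main}}
Suppose that the theorem is false. Then there is a sequence $c\to\infty$, with $m,n=o(c)$ and unit vectors $w\in W_m$, $w'\in W_n$, such that $|S_\rho(m,n;c)|>4c/5$. The trivial bound gives $\varphi(c)>4c/5$. In particular $(c,6)=1$.

\medskip
\noindent{\bf Step 1: (choice of $f$)}
Give the span of $e(mx)w$ and $e(nx)w'$ the inner product $\int_0^1\la f,g\ra\,dx$. If $m=n$, every element of the span is $e(mx)$ times a constant vector. If $m\ne n$, the two functions are orthonormal: either $m-n\in\Z$, or else $w$ and $w'$ are orthogonal. In both cases every unit vector $f$ of the span satisfies $|f|\le2$ and $|f'|\le4\pi\max(|m|,|n|)$.

By \eqref{link}, the Hermitian form $K_c$ has norm greater than $4/5$ on this span. So we can choose a unit vector $f=f_c$ with $|K_c(f,f)|>4/5$. After passing to a subsequence, \eqref{hyp} holds with $|\theta|\ge4/5$. Proposition \ref{test}(1) then forces $\theta\ge4/5$.

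\medskip
\noindent{\bf Step 2: (removal of the small eigenvalues)}
Fix $0<\lambda_0<5/36$, and let $M_0$ be as in Proposition \ref{gap}. Pass to a further subsequence on which $M=(c,M_0)$ is constant. Let $u_1,\dots,u_r$ be an orthonormal basis for the eigenfunctions in $L^2(\G_0(M),\rho)$ with eigenvalue at most $\lambda_0$. By Proposition \ref{gap}, they span the image of $\Pi$ in $L^2(\G_0(c),\rho)$. They remain orthogonal there, and each has squared norm $[\G_0(M):\G_0(c)]\ge c/M$.

Fix $Y$ and form $F$ as in \eqref{F}. Proposition \ref{test}(4) gives
$$\|\Pi F\|^2_{\G_0(c)}\le\frac Mc\sum_{j=1}^r\bigl|\la F,u_j\ra_{\G_0(c)}\bigr|^2=o(c).$$

\medskip
\noindent{\bf Step 3: (comparison)}
Insert this estimate and Proposition \ref{test}(2) and (3) in \eqref{ray}, and let $c\to\infty$. The result is
$$\frac{1-\theta}{3}\Bigl(3^{1/4}+\sqrt{3/Y}\Bigr)^2+\frac1Y\ \ge\ \lambda_0\,\frac{1+2\theta}{9}\Bigl(\pi-\frac3Y\Bigr).$$
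The number $\theta$ does not depend on $Y$ or $\lambda_0$. Letting $Y\to\infty$ and $\lambda_0\to5/36$, we get $108\sqrt3\,(1-\theta)\ge5\pi(1+2\theta)$. Hence
$$\theta\le\frac{108\sqrt3-5\pi}{108\sqrt3+10\pi}=0.784\ldots<\frac45 .$$
This contradicts Step 1 and proves the theorem. \qed

\subsection{Proof of Corollary \ref{cor}}
Let $j\not\equiv0\pmod\ell$. Define a character of $\G^0(N)$ by
$$\chi\sm a&b\\b'&d\esm=e\Bigl(\frac j\ell\,\psi\sm a&b/N\\Nb'&d\esm\Bigr),$$
and let $\rho$ be the representation of $\G$ induced from $\chi$. It has a unit vector $w_0$ such that $\la\rho(\g)w_0,w_0\ra$ equals $\chi(\g)$ for $\g\in\G^0(N)$ and vanishes otherwise.

The normal subgroup $\G(MN)$ acts diagonally on $W$, through conjugates of $\chi$. If $\G_0(M)$ fixed a non-zero vector, then $\chi$ would be trivial on $\G(MN)$, and $\psi$ would vanish on $\G(MN^2)$. So $\rho$ satisfies the hypothesis of Theorem \ref{main}.

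Take $w=w'=N^{-1/2}\sum_{i\bmod N}\rho(T^i)w_0$, which is a unit vector in $W_0$. Expanding \eqref{kl} gives
$$S_\rho(0,0;c/N)=\frac1N\sum_{a\in(\Z/c\Z)^\times}e\Bigl(\frac{j\,\psi(a/c)}{\ell}\Bigr).$$
By Theorem \ref{main}, the sum over $a$ has absolute value at most $4c/5$ once $c$ is large. The corollary follows from orthogonality of the characters of $\Z/\ell\Z$. \qed

\section{\bf Conclusion}

A single Kloosterman sum of modulus $c$ determines, to leading order, the Rayleigh quotient of an explicit function on $\G_0(c)\bs\HH$. A spectral gap for congruence covers therefore bounds the sum, even when the representation is not of congruence type. The constant $4/5$ does not depend on the representation.

Two questions remain open here. The first is to save a fixed proportion of $\varphi(c)$ when $c$ has small prime factors. The second, which is the main one, is to replace the constant by $o(1)$. That would give equidistribution modulo $\ell$ for the modular symbols with denominator $Np$ as $p\to\infty$. Our test function cannot achieve this, since even the gap $1/4$ would only improve the constant.

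\begin{thebibliography}{99}

\bibitem{CN} P. Constantinescu and A. C. Nordentoft, \emph{Residual equidistribution of modular symbols and cohomology classes for quotients of hyperbolic $n$-space}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem{FD} \emph{Fixed denominator central limit theorems}, preprint (2026), arXiv:2612.32020.

\bibitem{Ga} A. Gamburd, \emph{On the spectral gap for infinite index ``congruence'' subgroups of $SL_2(\Z)$}, Israel J. Math. \textbf{127} (2002), 157--200.

\bibitem{GS} D. Goldfeld and P. Sarnak, \emph{Sums of Kloosterman sums}, Invent. Math. \textbf{71} (1983), 243--250.

\bibitem{He} D. A. Hejhal, \emph{The Selberg trace formula for $PSL(2,\R)$, Vol. 2}, Lecture Notes in Math. 1001, Springer, 1983.

\bibitem{Hu} M. N. Huxley, \emph{Exceptional eigenvalues and congruence subgroups}, Contemp. Math. \textbf{53} (1986), 341--349.

\bibitem{Kl} H. D. Kloosterman, \emph{On the representation of numbers in the form $ax^2+by^2+cz^2+dt^2$}, Acta Math. \textbf{49} (1926), 407--464.

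\bibitem{KM} M. Knopp and G. Mason, \emph{Vector-valued modular forms and Poincar\'e series}, Illinois J. Math. \textbf{48} (2004), 1345--1366.

\bibitem{LS} J. Lee and H.-S. Sun, \emph{Dynamics of continued fractions and distribution of modular symbols}, arXiv:1902.06277.

\bibitem{MR} B. Mazur and K. Rubin, \emph{Arithmetic conjectures suggested by the statistical behavior of modular symbols}, Exp. Math. \textbf{32} (2023).

\bibitem{Mo} C. C. Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. \textbf{88} (1966), 154--178.

\bibitem{PR} Y. N. Petridis and M. S. Risager, \emph{Arithmetic statistics of modular symbols}, Invent. Math. \textbf{212} (2018), 997--1053.

\bibitem{Sa} P. Sarnak, \emph{Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series}, Comm. Pure Appl. Math. \textbf{34} (1981), 719--739.

\bibitem{SX} P. Sarnak and X. Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. \textbf{64} (1991), 207--227.

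\bibitem{Se} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. \textbf{8}, Amer. Math. Soc., 1965, 1--15.

\bibitem{Va} I. Vardi, \emph{A relation between Dedekind sums and Kloosterman sums}, Duke Math. J. \textbf{55} (1987), 189--197.

\bibitem{Ve} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. \textbf{172} (2010), 989--1094.

\bibitem{We} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

\bibitem{Wo} K. Wohlfahrt, \emph{An extension of F. Klein's level concept}, Illinois J. Math. \textbf{8} (1964), 529--535.

\bibitem{Zh} X. Zhang, \emph{Expansion in $SL_2(\Z/q\Z)$ and Zaremba's conjecture}, preprint (2026), arXiv:2605.02518.

\end{thebibliography}

\end{document}
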